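# Constant tails in compact groups: the non-abelian extremal problem and dense Fréchet–Urysohn subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comfort and van Mill proved that every non-metrizable pseudocompact abelian group has a proper dense pseudocompact subgroup and a strictly finer pseudocompact group topology. We settle the non-abelian problem in ZFC. Both conclusions fail for general pseudocompact groups, even for connected ω-bounded ones. Both hold for every non-metrizable compact group. We also determine which compact groups admit a strictly finer countably compact group topology. The same method shows that every compact group has a dense σ-compact Fréchet–Urysohn subspace. This solves Problem 4.1.1 of Arhangel'skii and Tkachenko.

## 1. Introduction

All group topologies are Hausdorff, and $w(G)$ denotes the weight of $G$. A space is *ω-bounded* if every countable subset has compact closure. Such spaces are countably compact, hence pseudocompact.

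### 1.1. The extremal problem

A pseudocompact group is *s-extremal* if it has no proper dense pseudocompact subgroup. It is *r-extremal* if it admits no strictly finer pseudocompact group topology. Compact metrizable groups have both properties. The extremal problem, which goes back to Comfort and Robertson [9, 10], asks whether any other group has either property.

The best previous results known to us are as follows.

- **Abelian groups.** After a long series of partial results, Comfort and van Mill [6] proved that an s-extremal or r-extremal abelian group is metrizable.
- **Refinements of compact groups.** A non-metrizable compact group is not r-extremal if it is abelian or connected [7, 9, 10]. A non-metrizable compact abelian group $K$ has a pseudocompact refinement of weight $2^{|K|}$ (Comfort and Galindo [3]).
- **Subgroups of compact groups.** A non-metrizable compact group $K$ has a proper dense ω-bounded subgroup if it is abelian or connected (Itzkowitz and Shakhmatov [17]), or if $2^{w(K)}>2^{\mathfrak c}$ (Comfort and van Mill [5]). Under the hypothesis $2^{\omega_1}>\mathfrak c$, the counting argument of Comfort and Saks [12], applied to a quotient of weight $\omega_1$, gives a proper dense countably compact subgroup.
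- **Countably compact refinements.** A cardinal is *Ulam-measurable* if it carries a non-principal countably complete ultrafilter. Arhangel'skii [1] proved that if a compact group $K$ admits a strictly finer countably compact group topology, then $|K|$ is Ulam-measurable. Comfort and Remus [8] proved the converse for abelian groups and for connected groups.

To our knowledge, the extremal problem has remained open without commutativity, even for compact groups. We settle both the general case and the compact case.

**Theorem A.** *Let $S$ be $A_5$ or $SO(3)$, let $I$ be uncountable, and let $\Sigma\le S^I$ consist of the elements with countable support. Then $\Sigma$ is an ω-bounded group of weight $|I|$, and:*

1. *$\Sigma$ has no proper dense pseudocompact subgroup;*
2. *the topology of $\Sigma$ is the only pseudocompact group topology on the abstract group $\Sigma$.*

*Thus in every uncountable weight there are zero-dimensional groups and connected groups that are both s-extremal and r-extremal.*

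**Theorem B.** *Let $K$ be a non-metrizable compact group.*

1. *$K$ has a proper dense ω-bounded subgroup.*
2. *$K$ admits a strictly finer pseudocompact group topology. In fact, for every regular uncountable $\lambda\le w(K)$, it admits at least $2^{2^{2^\lambda}}$ such topologies of weight at least $2^{2^\lambda}$.*

*Thus a compact group is s-extremal if and only if it is r-extremal, if and only if it is metrizable.*

When $w(K)$ is regular, part 2 gives $2^{2^{|K|}}$ refinements of weight $2^{|K|}$. Both numbers are the largest possible.

**Theorem C.** *For a compact group $K$, the following are equivalent:*

- (a) *$K$ admits a strictly finer countably compact group topology;*
- (b) *$K$ admits a strictly finer ω-bounded group topology;*
- (c) *$|K|$ is Ulam-measurable.*

The new implication in Theorem C is (c)⇒(b).

### 1.2. Dense subspaces of countable tightness

Problem 4.1.1 in the book of Arhangel'skii and Tkachenko [2] asks whether every compact group has a dense subspace of countable tightness. In October 2026, Leiderman, Reznichenko and Sipacheva [19, Questions 2–4] listed this as open, together with the stronger versions asking for a dense sequential or Fréchet–Urysohn subspace.

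A dense subspace of countable tightness clearly exists in separable groups. It also exists in groups homeomorphic to products of metrizable spaces, such as profinite groups. For arbitrary compact groups, and more generally for feathered groups, it is known that every point in the closure of an open set is the limit of a sequence from that set (see [19]). For groups, this is a consequence of having a dense Fréchet–Urysohn subspace. We answer all three questions.

**Theorem D.** *Every compact group has a dense subspace homeomorphic to a product of countable metrizable spaces. Consequently, it has a dense σ-compact Fréchet–Urysohn subspace.*

Corollary 6.2 extends the existence of a dense Fréchet–Urysohn subspace to all feathered groups, in particular to all locally compact groups.

### 1.3. Method and credit

The subgroup in Theorem B(1) resembles a construction of Dikranjan, Giordano Bruno and Shakhmatov [14, Lemma 5.3]. They build $G_\delta$-dense subsets of $G\times H^{\omega_1}$ from points with an **arbitrary countable head and a constant tail**. The head gives density, and the tail gives algebraic control. Their construction applies because the completions they study are direct products.

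We show that every compact group has enough product structure for our constructions. In any unitary coordinates, the constraint on each coordinate involves only finitely many earlier ones (Lemma 3.1). Pressing down then gives a quotient in which constant tails make sense (Theorem 3.2).

- The points with constant tails form the subgroup in Theorem B.
- Reading the tail along an ultrafilter gives the refinements in Theorems B and C.
- Letting the tail follow prescribed sections gives Theorem D.

Several other ingredients are classical. Transfinite series with Lie factors go back to Pontryagin. The fibre powers below are analogues of the crown-based powers of finite group theory [13]. Refining a topology by the graph of a discontinuous homomorphism is the standard device in the abelian theory [6, 9]. The weaker fact that Σ-products of compact metrizable groups have no proper dense *countably compact* subgroup is well known (compare [4]).

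## 2. Standard facts

We use the following results. General references are [2, 16] for topological groups and [18] for set theory.

**(F1)** Continuous images of pseudocompact spaces are pseudocompact, and pseudocompact metrizable spaces are compact. Every pseudocompact group is a dense subgroup of a compact group. A dense subgroup of a compact group is pseudocompact if and only if it is *$G_\delta$-dense*, that is, it meets every non-empty $G_\delta$-set (Comfort and Ross [11]).

**(F2)** Every compact group embeds in a product of unitary groups $U(n)$. Hence the topology of a pseudocompact group is generated by its continuous homomorphisms to unitary groups. Continuous surjective homomorphisms between compact groups are open. If $K$ is an infinite compact group, then $|K|=2^{w(K)}$, and every dense subgroup of $K$ has weight $w(K)$.

**(F3)** A compact Lie group has no infinite strictly decreasing chain of closed subgroups. A continuous surjective homomorphism of compact Lie groups has continuous local sections. Finite groups count as Lie groups.

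**(F4)** A compact Lie group has only countably many conjugacy classes of closed subgroups (Palais [21, §1.7]).

**(F5)** Every abstract homomorphism $SO(3)\to U(n)$ is continuous (van der Waerden [22]).

**(F6)** In a product of first-countable spaces, the points that differ from a fixed point in at most countably many coordinates form a Fréchet–Urysohn space (Noble [20]). Subspaces of Fréchet–Urysohn spaces are Fréchet–Urysohn.

## 3. Coordinates and fibre powers

Let $K$ be a compact group. Realize it as a closed subgroup of $\prod_{\alpha<\kappa}U(n_\alpha)$ for some ordinal $\kappa$. For $F\subseteq\kappa$ put
$$K_F=\{x|_F:x\in K\},\qquad N_F=\{x\in K:x|_F=1\}.$$
An ordinal is the set of smaller ordinals, so $K_\alpha$ and $N_\alpha$ are defined for $\alpha\le\kappa$. For $\alpha<\kappa$ put
$$L_\alpha=\{x_\alpha:x\in N_\alpha\}.$$
This is a closed subgroup of $U(n_\alpha)$, isomorphic to $N_\alpha/N_{\alpha+1}$.

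**Lemma 3.1.** *For each $\alpha<\kappa$ there is a finite set $F_\alpha\subseteq\alpha$ such that*
$$\{x_\alpha:x\in N_{F_\alpha}\}=L_\alpha. \tag{1}$$
*Moreover, if $v\in K_\alpha$ and $(v|_{F_\alpha},s)\in K_{F_\alpha\cup\{\alpha\}}$, then*
$$\{u:(v,u)\in K_{\alpha+1}\}=sL_\alpha. \tag{2}$$

*Proof.* For finite $F\subseteq\alpha$ let $M_F=\{x_\alpha:x\in N_F\}$. These closed subgroups of $U(n_\alpha)$ contain $L_\alpha$ and form a downward directed family. By (F3), the family has a least member $M_{F_\alpha}$.

Let $u\in M_{F_\alpha}$. The compact sets $\{x\in N_F:x_\alpha=u\}$, for finite $F\subseteq\alpha$, are non-empty and downward directed. A point of their intersection lies in $N_\alpha$, so $u\in L_\alpha$. This proves (1).

For (2), choose $x,y\in K$ with $x|_\alpha=v$, $y|_{F_\alpha}=v|_{F_\alpha}$ and $y_\alpha=s$. The left side of (2) equals $x_\alpha L_\alpha$. Since $x^{-1}y\in N_{F_\alpha}$, equation (1) gives $x_\alpha L_\alpha=sL_\alpha$. ∎

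For a compact group $\Gamma$, a closed normal subgroup $L$ and a set $J$, define the *fibre power*
$$P(\Gamma,L,J)=\{g\in\Gamma^J: g_\xi L=g_\eta L\text{ for all }\xi,\eta\in J\}.$$
It is a compact group containing $L^J$ and all constant functions.

**Theorem 3.2.** *Let $K$ be a compact group and let $\lambda\le w(K)$ be a regular uncountable cardinal. There are a compact Lie group $\Gamma$, a closed normal subgroup $L\ne1$ of $\Gamma$, and a continuous surjective homomorphism*
$$\Psi=(\psi_\xi)_{\xi<\lambda}:K\longrightarrow P(\Gamma,L,\lambda).$$

*Proof.* **Step 1: removing redundant coordinates.** Delete all coordinates $\alpha$ with $L_\alpha=1$. If $x\in K\setminus\{1\}$ and $\beta$ is least with $x_\beta\neq1$, then $L_\beta\ne1$, so $\beta$ is retained. Hence the retained coordinates still embed $K$, and the groups $N_\alpha$ and $L_\alpha$ attached to them are unchanged.

After reindexing, we may assume $L_\alpha\ne1$ for all $\alpha<\kappa$. Since $w(K)\le|\kappa|+\omega$, we have $\lambda\le\kappa$.

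**Step 2: pressing down.** Choose the sets $F_\alpha$ by Lemma 3.1. For each limit ordinal $\alpha<\lambda$, the set $F_\alpha$ is bounded in $\alpha$. By Fodor's lemma, there is $\beta<\lambda$ such that $F_\alpha\subseteq\beta$ for $\lambda$ many $\alpha$. There are fewer than $\lambda$ finite subsets of $\beta$. So there are a set $J\subseteq\lambda$ of size $\lambda$, a finite set $F$ and an integer $n$ with
$$F_\alpha=F,\qquad n_\alpha=n\qquad(\alpha\in J).$$

**Step 3: making the images equal.** For $\alpha\in J$, let
$$\Gamma_\alpha=\{(x|_F,x_\alpha):x\in K\}.$$
This is a closed subgroup of the compact Lie group $K_F\times U(n)$. By (F4), we can shrink $J$, keeping its size, so that all $\Gamma_\alpha$ are conjugate to one subgroup $\Gamma$.

Suppose $\Gamma=c\,\Gamma_\alpha c^{-1}$. We may multiply $c$ on the right by any element of $\Gamma_\alpha$. As $\Gamma_\alpha$ projects onto $K_F$, we may therefore take $c=(1,c_\alpha)$. Define
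$$\psi_\alpha(x)=(x|_F,\;c_\alpha x_\alpha c_\alpha^{-1}),\qquad L=\Gamma\cap(\{1\}\times U(n)).$$
Then $\psi_\alpha$ maps $K$ onto $\Gamma$, and (1) gives
$$L=\psi_\alpha(N_F)=\psi_\alpha(N_\alpha)\ne1. \tag{3}$$
Two elements of $\Gamma$ are congruent modulo $L$ exactly when their first components agree. Hence $\Psi=(\psi_\alpha)_{\alpha\in J}$ maps $K$ into $P(\Gamma,L,J)$.

**Step 4: surjectivity.** Let $g\in P(\Gamma,L,J)$. By compactness, it suffices to find, for any $\alpha_1<\dots<\alpha_k$ in $J$, an element $x\in K$ with $\psi_{\alpha_i}(x)=g_{\alpha_i}$ for all $i\le k$.

The case $k=1$ is clear. Let $k>1$ and suppose $x$ works for all $i<k$. Then
$$\psi_{\alpha_k}(x)L=\psi_{\alpha_1}(x)L=g_{\alpha_1}L=g_{\alpha_k}L.$$
By (3), there is $z\in N_{\alpha_k}$ with $\psi_{\alpha_k}(xz)=g_{\alpha_k}$. For $i<k$ we have $F\cup\{\alpha_i\}\subseteq\alpha_k$, so $\psi_{\alpha_i}(z)=1$. Thus $xz$ works for all $i\le k$.

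Finally, reindex $J$ by $\lambda$. ∎

## 4. Compact groups: Theorems B and C

### 4.1. Proof of Theorem B(1)

Apply Theorem 3.2 with $\lambda=\omega_1$, and write $P=P(\Gamma,L,\omega_1)$. Put
$$E_\eta=\{g\in P:g_\xi=g_\eta\text{ for all }\xi\ge\eta\},\qquad E=\bigcup_{\eta<\omega_1}E_\eta .$$
The $E_\eta$ form an increasing chain of closed subgroups, so $E$ is a subgroup.

The subgroup $E$ is dense. Indeed, given $g\in P$ and $\eta<\omega_1$, keep the head $g|_\eta$ and replace every remaining coordinate by $g_0$. The result lies in $E_\eta$.

The subgroup $E$ is proper. An element of $L^{\omega_1}$ that takes each of two distinct values uncountably often lies in $P\setminus E$.

Since $\Psi$ is open and surjective, $H=\Psi^{-1}(E)$ is a proper dense subgroup of $K$. Every countable subset of $H$ lies in one of the compact groups $\Psi^{-1}(E_\eta)\subseteq H$. So $H$ is ω-bounded. ∎

### 4.2. Reading the tail along ultrafilters

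Fix a regular uncountable $\lambda\le w(K)$. Take $\Gamma$, $L$ and $\Psi$ from Theorem 3.2, and write $P=P(\Gamma,L,\lambda)$.

An ultrafilter on $\lambda$ is *uniform* if all its members have size $\lambda$. For a uniform ultrafilter $p$ define
$$f_p:K\to\Gamma,\qquad f_p(x)=\lim_{\xi\to p}\psi_\xi(x).$$
This is a homomorphism. Since cosets of $L$ are closed, $f_p(x)L=\psi_0(x)L$.

For a set $\mathcal U$ of uniform ultrafilters, let $\tau_{\mathcal U}$ be the group topology on $K$ generated by the original topology and the maps $f_p$ with $p\in\mathcal U$. Thus $\tau_\varnothing$ is the original topology.

Call $\mathcal U$ *separated* if for every countable $\mathcal U_0\subseteq\mathcal U$ there are pairwise disjoint sets $Y_p\in p$, for $p\in\mathcal U_0$. Singletons are separated, and so are subsets of separated sets.

**Lemma 4.1.** *Let $\mathcal U$ be separated.*

1. *$\tau_{\mathcal U}$ is pseudocompact and has weight at least $|\mathcal U|$.*
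2. *If $\mathcal V\subseteq\mathcal U$ and $p\in\mathcal U\setminus\mathcal V$, then $f_p$ is not $\tau_{\mathcal V}$-continuous.*

*Proof.* The map $x\mapsto(x,(f_p(x))_{p\in\mathcal U})$ identifies $(K,\tau_{\mathcal U})$ with a subgroup $G$ of the compact group
$$C=\{(x,(g_p))\in K\times\Gamma^{\mathcal U}: g_pL=\psi_0(x)L\text{ for all }p\in\mathcal U\}.$$

We claim that $G$ is $G_\delta$-dense in $C$. Let $(x,(g_p))\in C$, and let $A\subseteq\kappa$ and $\mathcal U_0\subseteq\mathcal U$ be countable. It suffices to find $z\in N_A$ such that $f_p(xz)=g_p$ for all $p\in\mathcal U_0$.

The group $P/\Psi(N_A)$ is a quotient of the compact metrizable group $K/N_A$, so it is metrizable. Hence $\Psi(N_A)$ is a $G_\delta$-set in $P$ containing the identity. There is therefore a countable $D\subseteq\lambda$ with
$$\{t\in P:t|_D=1\}\subseteq\Psi(N_A).$$

Choose pairwise disjoint sets $Y_p\in p$ for $p\in\mathcal U_0$. Define $t\in L^\lambda\subseteq P$ by
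$$t_\xi=\begin{cases}f_p(x)^{-1}g_p&\text{if }\xi\in Y_p\setminus D\text{ for some }p\in\mathcal U_0,\\ 1&\text{otherwise.}\end{cases}$$
Then $t=\Psi(z)$ for some $z\in N_A$. For $p\in\mathcal U_0$, uniformity gives $Y_p\setminus D\in p$, so $f_p(z)=f_p(x)^{-1}g_p$. This proves the claim.

By (F1), $G$ is pseudocompact. By (F2), $w(G)=w(C)$. This weight is at least $|\mathcal U|$, because $C$ contains $\{1\}\times L^{\mathcal U}$. This proves part 1.

For part 2, choose $l\in L\setminus\{1\}$. Consider the point of $C$ whose $p$-th coordinate is $l$ and whose other coordinates are all $1$. It is the limit of a net in $G$. The corresponding net in $K$ converges to $1$ in $\tau_{\mathcal V}$, while its image under $f_p$ converges to $l$. ∎

Taking $\mathcal U$ to be a singleton already shows that $K$ is not r-extremal. For the count we use a standard argument with independent families.

**Lemma 4.2.** *There is a separated set of $2^{2^\lambda}$ uniform ultrafilters on $\lambda$.*

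*Proof.* Let $\mu=2^\lambda$, so that $\mu^\omega=\mu$. By Hausdorff's theorem [18, Chapter 7], there is a family of $\mu$ subsets of $\lambda$ with the following property: the intersection of finitely many members with the complements of finitely many other members always has size $\lambda$. Index this family as $\{X_{C,D}\}$, where $C$ and $D$ range over the countable subsets of $\mu$.

For each $A\subseteq\mu$, choose a uniform ultrafilter $p_A$ such that
$$X_{C,D}\in p_A\iff A\cap C=D.$$

Given countably many distinct sets $A_n\subseteq\mu$, choose a countable $C$ for which the sets $D_n=A_n\cap C$ are distinct. Put
$$Y_n=X_{C,D_n}\setminus\bigcup_{m<n}X_{C,D_m}.$$
These sets are pairwise disjoint, and $Y_n\in p_{A_n}$. So the ultrafilters $p_A$ are distinct and form a separated set. ∎

### 4.3. Proof of Theorem B(2)

Take $\mathcal U$ from Lemma 4.2. It has $2^{2^{2^\lambda}}$ subsets $\mathcal V$ of size $2^{2^\lambda}$. By Lemma 4.1, the corresponding topologies $\tau_{\mathcal V}$ are pseudocompact, pairwise distinct, strictly finer than $\tau_\varnothing$, and of weight at least $2^{2^\lambda}$. ∎

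### 4.4. Proof of Theorem C

The implication (b)⇒(a) is trivial, and (a)⇒(c) is Arhangel'skii's theorem [1].

Assume (c). The least Ulam-measurable cardinal $\lambda$ is measurable, hence strongly inaccessible [18, Chapter 10]. Since $\lambda\le|K|=2^{w(K)}$, we have $\lambda\le w(K)$.

Let $p$ be a non-principal $\lambda$-complete ultrafilter on $\lambda$. It is uniform. By Lemma 4.1, $\tau_{\{p\}}$ is strictly finer than the original topology. We show that it is ω-bounded.

For $Y\in p$ put
$$H_Y=\{x\in K:\psi_\xi(x)=\psi_\eta(x)\text{ for all }\xi,\eta\in Y\}.$$
This subgroup is compact in the original topology. On $H_Y$, the map $f_p$ agrees with the continuous map $\psi_\xi$ for any $\xi\in Y$. Hence the two topologies agree on $H_Y$, and $H_Y$ is $\tau_{\{p\}}$-compact.

Since $|\Gamma|\le\mathfrak c<\lambda$, each function $\xi\mapsto\psi_\xi(x)$ is constant on a member of $p$. Since $p$ is countably complete, every countable subset of $K$ lies in a single $H_Y$. Thus $\tau_{\{p\}}$ is ω-bounded. ∎

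## 5. Non-metrizable extremal groups: Theorem A

We use three properties of $S$.

- The centre of $S$ is trivial.
- Every element of $S$ is a commutator. This is well known for $A_5$. In $SO(3)$, a rotation is the commutator of the rotation through half the angle about the same axis with a half-turn about a perpendicular axis.
- Every homomorphism $S\to U(n)$ is continuous. For $SO(3)$ this is (F5).

For countable $A\subseteq I$, regard $S^A$ as the compact subgroup of $\Sigma$ consisting of the elements supported in $A$. Let $\pi_A:\Sigma\to S^A$ be the projection. Every element of $S^A$ is a commutator in $S^A$.

Every countable subset of $\Sigma$ lies in some $S^A$, so $\Sigma$ is ω-bounded. It is dense in $S^I$, so it has weight $|I|$. It is zero-dimensional for $S=A_5$ and connected for $S=SO(3)$.

**Proof of part 1.** Let $H$ be a dense pseudocompact subgroup of $\Sigma$. For countable $A$, the group $\pi_A(H)$ is dense and pseudocompact in the metrizable group $S^A$. By (F1),
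$$\pi_A(H)=S^A\quad\text{for every countable }A\subseteq I. \tag{4}$$

Let $x\in\Sigma$ have support $A$, and write $x|_A=[a,b]$ with $a,b\in S^A$. By (4), there is $u\in H$ with $u|_A=a$. The set $B=\operatorname{supp}(u)\setminus A$ is countable. By (4) for $A\cup B$, there is $v\in H$ with $v|_A=b$ and $v|_B=1$.

The commutator $[u,v]$ agrees with $x$ on $A$. It is trivial on $B$ because $v$ is, and trivial outside $A\cup B$ because $u$ is. Hence $x=[u,v]\in H$, and $H=\Sigma$. ∎

**Lemma 5.1.** *Every abstract homomorphism $f:\Sigma\to U(n)$ factors through $\pi_A$ for some countable $A\subseteq I$.*

*Proof.* Suppose not. Then for every countable $A$, some element supported outside $A$ has non-trivial image. Recursively, we obtain pairwise disjoint countable sets $A_0,A_1,\dots$ such that each $R_k=f(S^{A_k})$ is non-trivial.

Each $R_k$ is perfect, hence non-abelian. For $j\ne k$, the groups $R_j$ and $R_k$ commute elementwise. Let $Z_k$ be the centralizer of $\bigcup_{j<k}R_j$ in $U(n)$. Then $R_k\subseteq Z_k$, but $R_k\not\subseteq Z_{k+1}$. So the closed subgroups $Z_k$ strictly decrease, contradicting (F3). ∎

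**Proof of part 2.** Let $\tau$ be the given topology and let $\tau'$ be any pseudocompact group topology on $\Sigma$.

First we show $\tau\subseteq\tau'$. The kernel of the projection $\pi_{\{i\}}$ is the centralizer of $S^{\{i\}}$, so it is $\tau'$-closed. Hence $\tau'$ induces a Hausdorff pseudocompact quotient topology on $S$.

By (F2), this quotient topology is generated by homomorphisms to unitary groups. All of these are continuous in the usual topology of $S$. A Hausdorff topology coarser than a compact topology equals it, so the quotient topology is the usual one. Thus every coordinate projection is $\tau'$-continuous, and $\tau\subseteq\tau'$.

Conversely, let $f:\Sigma\to U(n)$ be a $\tau'$-continuous homomorphism. By Lemma 5.1, $f=g\circ\pi_A$ for some countable $A$ and some homomorphism $g:S^A\to U(n)$.

The graph of $g$ is the image of $(\Sigma,\tau')$ under the continuous map $(\pi_A,f)$. It is a pseudocompact subspace of the metrizable space $S^A\times U(n)$, so it is compact. Hence $g$ is continuous, and $f$ is $\tau$-continuous. By (F2), $\tau'\subseteq\tau$. ∎

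## 6. Dense Fréchet–Urysohn subspaces: Theorem D

We return to the notation of Lemma 3.1, with $K$ an arbitrary compact group. The maps $K_{\alpha+1}\to K_\alpha$ need not have continuous sections. We get around this by allowing only countably many values in each coordinate. Since $F_\alpha$ is finite, a section is then needed only over a countable set.

**Lemma 6.1.** *A continuous surjective homomorphism of compact Lie groups has a continuous section over every countable subset $T$ of its range.*

*Proof.* The countable metrizable space $T$ has a base of clopen sets. By (F3), it is covered by clopen subsets $V_0,V_1,\dots$, each admitting a continuous section. Use the $k$-th section on the clopen set $V_k\setminus\bigcup_{j<k}V_j$. ∎

**Proof of Theorem D.** For each $\alpha<\kappa$, choose a countable dense subset $Q_\alpha$ of $L_\alpha$ containing $1$. Put $Q=\prod_{\alpha<\kappa}Q_\alpha$. We construct a dense embedding $h:Q\to K$.

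**Step 1: the sections.** We recursively define countable sets $C_\alpha\subseteq U(n_\alpha)$. Given $C_\beta$ for $\beta<\alpha$, put
$$T_\alpha=K_{F_\alpha}\cap\prod_{\beta\in F_\alpha}C_\beta .$$
This set is countable because $F_\alpha$ is finite. (If $F_\alpha$ is empty, it is a single point.)

Apply Lemma 6.1 to $K_{F_\alpha\cup\{\alpha\}}\to K_{F_\alpha}$. We obtain a continuous map $s_\alpha:T_\alpha\to U(n_\alpha)$ with
$$(t,s_\alpha(t))\in K_{F_\alpha\cup\{\alpha\}}\qquad(t\in T_\alpha).$$
Put $C_\alpha=s_\alpha(T_\alpha)\,Q_\alpha$, which is countable.

**Step 2: the map.** For $q\in Q$, define $x=h(q)$ by the recursion
$$x_\alpha=s_\alpha(x|_{F_\alpha})\,q_\alpha. \tag{5}$$
We check by induction on $\alpha\le\kappa$ that $x|_\alpha$ is defined and lies in $K_\alpha\cap\prod_{\beta<\alpha}C_\beta$.

If this holds for $\alpha<\kappa$, then $x|_{F_\alpha}\in T_\alpha$. So (5) makes sense and gives $x_\alpha\in C_\alpha$. By (2), $x|_{\alpha+1}\in K_{\alpha+1}$.

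At a limit ordinal $\delta$, the sets $\{y\in K:y|_\alpha=x|_\alpha\}$ for $\alpha<\delta$ are non-empty, compact and decreasing. They have a common point, so $x|_\delta\in K_\delta$. Thus $h$ maps $Q$ into $K$.

**Step 3: $h$ is an embedding.** By (5) and induction, each coordinate of $h$ is continuous. On $h(Q)$, the formulas
$$q_\alpha=s_\alpha(x|_{F_\alpha})^{-1}x_\alpha$$
define a continuous inverse.

**Step 4: $h(Q)$ is dense.** We show by induction on $\alpha\le\kappa$ that $\{h(q)|_\alpha:q\in Q\}$ is dense in $K_\alpha$. The case $\alpha=0$ is trivial. Limit steps hold because basic open sets depend on finitely many coordinates.

For the successor step, let $W\subseteq K_{\alpha+1}$ be non-empty and open. Its projection to $K_\alpha$ is open, so it contains $x|_\alpha$ for some $x=h(q)$. By (2), the set $\{u:(x|_\alpha,u)\in W\}$ is a non-empty open subset of the coset $s_\alpha(x|_{F_\alpha})L_\alpha$. It therefore contains $s_\alpha(x|_{F_\alpha})\,r$ for some $r\in Q_\alpha$.

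Let $q'$ be obtained from $q$ by replacing $q_\alpha$ with $r$. By (5), $h(q')|_\alpha=x|_\alpha$ and $h(q')|_{\alpha+1}\in W$. This proves the first assertion of the theorem.

**Step 5: the Fréchet–Urysohn subspace.** Let
$$\sigma=\{q\in Q:q_\alpha=1\text{ for all but finitely many }\alpha\}.$$
This subspace is dense in $Q$, and it is Fréchet–Urysohn by (F6).

Write each $Q_\alpha$ as an increasing union of finite sets $Q_{\alpha,m}$ containing $1$, for $m<\omega$. The points of $\prod_\alpha Q_{\alpha,m}$ with at most $m$ coordinates different from $1$ form a closed, hence compact, set. These sets have union $\sigma$.

Therefore $h(\sigma)$ is a dense σ-compact Fréchet–Urysohn subspace of $K$. ∎

A topological group $G$ is *feathered* if and only if it has a compact subgroup $K$ with $G/K$ metrizable [2, §4.3]. All locally compact groups and all Čech-complete groups are feathered.

**Corollary 6.2.** *Every feathered group has a dense Fréchet–Urysohn subspace.*

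*Proof.* Let $K\le G$ be compact with $G/K$ metrizable. Choose a dense set $T\subseteq G/K$ that is a countable union of closed discrete sets. By the countable sum theorem, $\dim T=0$. As $T$ is metrizable, every open cover of $T$ has a disjoint open refinement.

Let $N_\alpha\le K$ be as in Section 3, so that $N_0=K$ and $N_\kappa=1$. We lift the inclusion $t_0:T\to G/K$ to compatible continuous maps $t_\alpha:T\to G/N_\alpha$.

At a successor step, the compact Lie group $N_\alpha/N_{\alpha+1}$ acts freely on the right on $G/N_{\alpha+1}$, with orbit space $G/N_\alpha$. By Gleason's theorem [15], the orbit map of a free action of a compact Lie group on a Tychonoff space has continuous local sections. So $t_\alpha$ lifts locally. Passing to a disjoint open refinement gives a global lift $t_{\alpha+1}$.

At a limit ordinal $\delta$, the natural map $G/N_\delta\to\varprojlim_{\alpha<\delta}G/N_\alpha$ is a continuous bijection, by compactness of the cosets. It is closed, because its target is Hausdorff and its composition with the projection to $G/K$ is perfect. So it is a homeomorphism, and the earlier lifts determine $t_\delta$.

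We obtain a continuous section $t_\kappa:T\to G$. The map $(u,x)\mapsto t_\kappa(u)x$ is a homeomorphism of $T\times K$ onto the preimage of $T$ in $G$. This preimage is dense, since $G\to G/K$ is open.

Thus $G$ contains a dense copy of $T\times\sigma$, with $\sigma$ as in Step 5. This space is Fréchet–Urysohn by (F6), applied with $T$ as one additional factor. ∎
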